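# Optimal Information Backflow in a Driven Open Quantum System: A Sharp Square-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent driving can increase the information that a quantum system recovers from its environment. For a two-level system in a Lorentzian reservoir, Gaidi *et al.* reached a total non-Markovianity of about 0.5 with reinforcement learning. Here we study the optimum analytically. In their time-local model at zero detuning, two rectangular pulses already give more than 0.76. The supremum is infinite, which reflects a loss of positivity in that model. We then treat the exact dynamics for the same reservoir and a resonant drive. For every coupling $\Gamma$ and width $\lambda$, we prove that the largest non-Markovianity attainable in time $T$ is asymptotic to $\frac14(1+\Gamma/2\lambda)\sqrt{\Gamma T}$. The upper bound covers all pulses and initial states, and explicit pulses attain it. Under a large amplitude bound $\Omega_{\max}$, the optimum over unlimited time is finite and of order $\Omega_{\max}$.

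**Keywords:** Non-Markovianity; Open quantum systems; Quantum control; Information backflow

## I. Introduction

A quantum system coupled to a structured reservoir can regain information that it has lost [1]. The Breuer–Laine–Piilo (BLP) measure quantifies this memory effect by adding up the revivals of the trace distance between two evolving states [2].

Driving is known to modify these revivals. Haikka *et al.* studied them for a laser-driven qubit [3]. Addis *et al.* showed that each decoupling pulse reverses the information flow of a dephasing qubit [4]. For Lorentzian reservoirs, enhanced backflow has been found under periodic pulses [5] and frequency modulation [6,7]. Recent work addresses periodic driving with Floquet master equations [8] and tunable couplings in quantum Brownian motion [9]. These studies evaluate particular families of protocols.

Gaidi, Slaoui, El Falaki and Jaouadi instead optimized the pulse shape [10]. They report a total non-Markovianity of about 0.009 with standard optimal control, 0.4 with Proximal Policy Optimization and 0.5 with Soft Actor–Critic (SAC). A numerical search leaves the true optimum open. Their master equation also combines a singular rate with an added Hamiltonian, and both features are known to require care [11,12].

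In this work, we first exceed the SAC value in that master equation and show that it has no finite optimum. We then determine the asymptotic optimum for the exact dynamics, including its constant, at arbitrary coupling. To our knowledge, no matching upper and lower bounds were previously known for this problem. Our pulses use the flow reversal of Ref. [4]. The proof uses a moment hierarchy of the Tanimura–Kubo type [13], relaxed controls [14], and the notions of passivity and zero dynamics [15]. No simulation is involved.

Sections II and III define the models and the measure. Section IV treats the time-local benchmark. Section V develops the framework for the exact dynamics, Sec. VI proves and discusses the main results, and Sec. VII concludes. The appendices contain the supporting proofs.

## II. Theoretical Model

The time-local model of Ref. [10] is

$$\dot\rho=-\tfrac i2[\Delta\sigma_z+\Omega(t)\sigma_x,\rho]+\gamma(t)\mathcal D[\sigma_-]\rho,\tag{1}$$

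where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\Omega$ is piecewise constant. The rate is $\gamma=-2\dot G/G$, with

$$\ddot G+\lambda\dot G+g^2G=0,\qquad G(0)=1,\quad \dot G(0)=0,\qquad g^2=\Gamma\lambda/2 .$$

This rate is derived for an undriven qubit resonant with a vacuum reservoir whose correlation function is $g^2e^{-\lambda|t|}$ [1].

Under a resonant drive, the exact reduced dynamics for this reservoir is the qubit marginal of

$$\dot\varrho=-i\Big[\tfrac{\Omega(t)}2\sigma_x+g(\sigma_+a+\sigma_-a^\dagger),\varrho\Big]+2\lambda\mathcal D[a]\varrho,\tag{2}$$

where the bosonic pseudomode $a$ starts in its vacuum [16]. We do not truncate its occupation number.

## III. Non-Markovianity Measure

For two qubit states, let $D(t)=\frac12\|\rho_1(t)-\rho_2(t)\|_1$. The total non-Markovianity is

$$\mathcal N_{\rm Tot}=\int_0^T\max(0,\dot D)\,dt=\frac12\int_0^T|\dot D|\,dt+\frac{D(T)-D(0)}2 .\tag{3}$$

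For Eq. (2), we write $\mathcal N^\star(T)$ for its supremum over piecewise-constant pulses and, as in Ref. [2], over initial pairs. With the constraint $|\Omega|\le\Omega_{\max}$ we write $\mathcal N^\star(T;\Omega_{\max})$.

## IV. Optimal Control of the Time-Local Model

We take $\Gamma=1$, $\lambda=1/2$ and the initial pair $|1\rangle,|0\rangle$, as in Ref. [10]. Then

$$G(t)=\tfrac2{\sqrt3}e^{-t/4}\sin\!\big[\tfrac{\sqrt3}4(t_0-t)\big],\qquad t_0=\tfrac{8\pi}{3\sqrt3}\simeq4.8368 .$$

The rate has a pole at $t_0$, and the revival of $|G|$ peaks at $t_*=4\pi/\sqrt3\simeq7.26$. The text of Ref. [10] specifies neither $\Delta$ nor the treatment of the pole. Our pulses vanish near $t_0$, so we cross it with the exact undriven solution.

**Theorem 1.** *Consider Eq. (1) with $T\ge t_*$.*

*(a) For $\Delta=0$, the pulse equal to $5$ on $[0,0.3]\cup[4.9,5]$ and zero elsewhere gives $\mathcal N_{\rm Tot}>0.76$.*

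*(b) For every $\Delta$ and every $\Omega_{\max}>0$, the supremum of $\mathcal N_{\rm Tot}$ over $|\Omega|\le\Omega_{\max}$ is infinite.*

*Proof.* Half the difference of the two Bloch vectors has length $D$. Write its $y$ and $z$ components as $GY$ and $G^2Z$. For $\Delta=0$,

$$\dot Y=-\Omega GZ,\qquad \dot Z=\Omega Y/G .$$

Since $D(t_0)=0$, we have $\mathcal N_{\rm Tot}\ge G(t_*)^2|Z(t_*)|$, where $G(t_*)^2=e^{-2\pi/\sqrt3}>0.0265$.

(a) On $[0,0.3]$ we have $\gamma\ge0$ and $G\ge1-t^2/8$. The first pulse therefore rotates the vector by $1.5$ rad, with an error of at most $\int_0^{0.3}\gamma\,dt<0.023$. It leaves values $|Y_0|\ge0.97$ and $|Z_0|\le0.1$.

Over the second pulse, put $I_1=\int\Omega/|G|\,dt$ and $I_2=\int\Omega|G|\,dt$. The Dyson series reads

$$Z=Z_0(1-a_2+\cdots)-Y_0(a_1-a_3+\cdots),$$

with $a_0=1$, $a_1=I_1$ and $0\le a_{n+2}\le I_1I_2a_n$. Also $a_3\le I_1^2I_2/4$, because its two outer integrals sum to $I_1$. If $I_1I_2\le1$, the terms of both series decrease, so

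$$|Z|\ge|Y_0|I_1(1-I_1I_2/4)-|Z_0| .$$

On $[4.9,5]$ we have $0.143\le|G|/(t-t_0)\le0.147$, and $\int dt/(t-t_0)$ lies in $[0.948,0.949]$. Thus $32.2\le I_1\le33.2$ and $I_2\le0.0084$. This gives $|Z|\ge28.9$ and proves (a).

(b) A detuning adds a precession of the transverse components. A short first pulse at a time $t_1<t_0$ with $\cos[\Delta(t_0-t_1)]\ne0$ gives $Y(t_0)\neq0$. Now apply $\Omega_{\max}$ on $[t_0+\tau^2,t_0+\tau]$. As $\tau\to0$, $I_1$ grows like $\ln(1/\tau)$ while $I_2=O(\tau^2)$. During this pulse $Y$ changes by $O(\tau+I_1I_2)\to0$. Hence $|Z|\sim|Y(t_0)|I_1\to\infty$. ∎

Part (a) exceeds the SAC value under the same bound $|\Omega|\le5$. Part (b) produces $D>1$, so Eq. (1) does not preserve positivity. A score in this model, including our 0.76, therefore does not certify physical backflow. From here on we use Eq. (2).

## V. Moment-Hierarchy Framework

We measure time in units of $1/\lambda$ and set

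$$k=g^2=\Gamma/2\lambda,\qquad m=1+k,\qquad K=km^2/2 .$$

Constants $C,c>0$ may depend on $k$, but never on the control or the horizon.

### A. Equations of motion

Let $X=a+a^\dagger$, $P=i(a-a^\dagger)$, $\phi=\int_0^t\Omega\,dt'$ and $u=e^{i\phi}$. Passing to the frame that rotates with the drive leaves $D$ unchanged. The Hamiltonian becomes

$$H_u=\tfrac g2(\sigma_xX+\sigma_uP),\qquad \sigma_u=\sigma_y\operatorname{Re}u-\sigma_z\operatorname{Im}u .$$

We allow all measurable $u$ with $|u|\le1$. This class is closed under weak limits.

Put $\delta=(\varrho_1-\varrho_2)/2$, and let $A_{jl}={:}X^jP^l{:}/\sqrt{j!\,l!}$ be the normally ordered monomials. Define

$$r_{jl}=\operatorname{Tr}A_{jl}\delta,\qquad x_{jl}=\operatorname{Tr}\sigma_xA_{jl}\delta,\qquad s_{jl}=\operatorname{Tr}(\sigma_z+i\sigma_y)A_{jl}\delta .$$

Write $(\mathsf Xf)_{jl}=\sqrt{j+1}f_{j+1,l}+\sqrt jf_{j-1,l}$, and let $\mathsf P$ act likewise on $l$. The mode algebra gives $\frac12\{X,A\}=\mathsf XA$, $\frac12\{P,A\}=\mathsf PA$, $[X,A_{jl}]=-2i\sqrt lA_{j,l-1}$ and $[P,A_{jl}]=2i\sqrt jA_{j-1,l}$. Therefore

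$$\begin{aligned}
\dot r_{jl}&=-(j+l)r_{jl}+g\sqrt l\,x_{j,l-1}-g\sqrt j\operatorname{Im}(\bar us_{j-1,l}),\\
\dot x_{jl}&=-(j+l)x_{jl}+g\sqrt l\,r_{j,l-1}+g\operatorname{Re}[\bar u(\mathsf Ps)_{jl}],\\
\dot s_{jl}&=-(j+l)s_{jl}-ig(\mathsf Xs)_{jl}-gu\big[(\mathsf Px)_{jl}+i\sqrt j\,r_{j-1,l}\big].
\end{aligned}\tag{4}$$

We abbreviate this as $\dot\delta=[\mathcal L_0+\mathcal V(u)]\delta$, with $\mathcal V$ real-linear in $u$. We work in the Hilbert space of moments with $r_{00}=0$ and norm

$$\|\delta\|^2=\sum_{j,l}2^{j+l}\big(r_{jl}^2+x_{jl}^2+|s_{jl}|^2\big).$$

The norm $\|\cdot\|_+$ has the extra weight $1+j+l$ in the sum, and $\|\cdot\|_1$ is the trace norm. Physical initial data satisfy $\|\delta(0)\|=\|\delta(0)\|_1\le1$.

### B. The protected component

For $u=0$, each $\sigma_x$ eigenstate is stationary together with a coherent state having $\langle X\rangle=0$ and $\langle P\rangle=\pm g$. These are the polarized dressed states of Ref. [17]. Let $\delta_*$ be half their difference, so $\|\delta_*\|_1=1$. Its nonzero moments are $x_{0l}$ for even $l$ and $r_{0l}$ for odd $l$, each equal to $g^l/\sqrt{l!}$.

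Set $x=x_{00}$, $\zeta=s_{01}$ and $\eta=\delta-x\delta_*$. Then $\eta$ lies in $\mathcal H_0=\{x_{00}=0\}$, and

$$\dot x=g\operatorname{Re}(\bar u\zeta),\qquad \dot\eta=[\mathcal L_0+\mathcal V_0(u)]\eta+B(xu).\tag{5}$$

Here $\mathcal V_0(u)\eta=\mathcal V(u)\eta-g\operatorname{Re}[\bar us_{01}(\eta)]\delta_*$ and $Bv=\mathcal V(v)\delta_*$. The vector $Bv$ is complex-linear in $v$ and has only $s$ components. Its only nonzero components with $l=1$ are $s_{01}=-gmv$ and $s_{11}=-ikv$. In particular,

$$\dot\zeta=-gm\,xu+O(\|\eta\|).\tag{6}$$

Since $D^2=x^2+|s_{00}|^2$ and $\dot s_{00}=-igs_{10}-gux_{01}=O(\|\eta\|)$, we also have

$$|\dot D|\le C\|\eta\|,\qquad |\dot D|\le g|\zeta|+C\|\eta\|^2/|x| .\tag{7}$$

Appendix A proves four basic properties.

- **(P1)** $\|e^{a^\dagger a/4}\delta\|_1\le C\|\delta\|$, and $\|\delta(t)\|_1$ is nonincreasing. In particular, $\big||x|-\|\delta\|_1\big|\le C\|\eta\|$.
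- **(P2)** $\|\delta(t)\|^2\le e^{-(t-t')}\|\delta(t')\|^2+C\|\delta(t')\|_1^2$ for $t\ge t'$.
- **(P3)** If controls and initial data converge weakly, the solutions converge in norm at every later time.
- **(P4)** The equation $\dot w=[\mathcal L_0+\mathcal V_0(u)]w$ is uniformly exponentially stable on $\mathcal H_0$, provided the integrals of $u$ over all intervals of length at most 1 are small enough.

### C. Backflow and irreversible loss

Define the susceptibility $\chi$ by $s_{01}\big((p-\mathcal L_0)^{-1}Bv\big)=-g\chi(p)v$.

**Lemma 1.** *The function $\chi$ has no zero in $\operatorname{Re}p\ge0$. For real $\omega$, $\operatorname{Re}[1/\chi(i\omega)]\ge m^{-2}$. As $\omega\to\infty$, $1/\chi(i\omega)=i\omega/m+m^{-2}+o(1)$.*

Call an interval *$\theta$-protected* if $x\ne0$ and $\|\eta\|\le\theta|x|$ throughout it.

**Lemma 2.** *For small $\theta$, on every $\theta$-protected interval $I=[t_1,t_2]$,*

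$$\int_I\|\eta\|^2dt\le C_\theta\|\delta(t_1)\|^2,$$

$$[1-o_\theta(1)]\int_I\dot D^2dt\le K\,[x(t_1)^2-x(t_2)^2]+C_\theta\|\eta(t_1)\|^2 .$$

*Here $o_\theta(1)\to0$ as $\theta\to0$, uniformly in the interval, the control and the solution.*

**Lemma 3.** *For each $\kappa>0$ there are $L,c_\kappa>0$ with the following property. If $\|\delta(0)\|\le1$, $t\ge L$ and $\|\eta(t)\|>\kappa$, then*

$$\|\delta(t-L)\|_1-\|\delta(t+L)\|_1\ge c_\kappa .$$

Lemma 2 bounds the backflow near the protected component by the decrease of $x^2$. Lemma 3 shows that every sizable excursion from that component destroys a fixed amount of joint distinguishability. The lemmas are proved in Appendices B–D.

## VI. Results and Discussion

### A. The square-root law

**Theorem 2.** *For all $\Gamma,\lambda>0$,*

$$\lim_{T\to\infty}\frac{\mathcal N^\star(T)}{\sqrt{\Gamma T}}=\frac14\Big(1+\frac{\Gamma}{2\lambda}\Big).$$

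By Eq. (3), it suffices to show that the supremum of $\int_0^T|\dot D|\,dt$ is $[1+o(1)]\sqrt{KT}$. The next two subsections prove the two bounds.

### B. Upper bound for all pulses

*Step 1: splitting the time axis.* Fix small $\theta$ and $\mu$, and let $\|\delta(0)\|\le1$. Let $t_\mu$, possibly infinite, be the first time at which $\|\delta\|_1\le\mu$. Put $t'_\mu=t_\mu+2\ln(1/\mu)$. If this time is finite, (P2) gives $\|\delta(t'_\mu)\|\le C_0\mu$, with $C_0$ independent of $\mu$.

By (P1), we can choose $\kappa$ so that, before $t_\mu$, $\|\eta\|\le\kappa$ implies the protection condition. By Lemma 3 and monotonicity of $\|\delta\|_1$, any $2L$-separated set of times with $\|\eta\|>\kappa$ has bounded size. Thus $[0,t'_\mu)$ consists of at most $n$ disjoint $\theta$-protected intervals and a set of measure at most $n$. The number $n=n(\theta,\mu)$ does not depend on the control.

*Step 2: a uniform integral bound.* Fix one admissible $\theta$ and one $\mu$ with $C_0\mu\le1/2$. Step 1 and Lemma 2 give $\int_0^{t'_\mu}\|\eta\|^2dt\le C$. Restart at $t'_\mu$, where the norm is at most $1/2$. By linearity the successive contributions are bounded by a geometric series, so

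$$\int_t^\infty\|\eta\|^2dt'\le C\|\delta(t)\|^2\tag{8}$$

for every solution and every $t$.

*Step 3: the constant.* Take physical initial data and arbitrary small $\theta,\mu$. Intersect the intervals of Step 1 with $[0,T]$, and discard those shorter than $2T^{1/4}$. By Eq. (8), each remaining interval can be trimmed by at most $T^{1/4}$ at each end so that $\|\eta\|^2\le CT^{-1/4}$ at its new endpoints.

At these endpoints $x^2=\|\delta\|_1^2+O(T^{-1/8})$. Since $\|\delta\|_1\le1$ is nonincreasing, the differences $x(t_1)^2-x(t_2)^2$ sum to at most $1+O(nT^{-1/8})$. Lemma 2 therefore bounds the total of $\int\dot D^2dt$ over these intervals by $K/[1-o_\theta(1)]+o(1)$.

The omitted times before $t'_\mu$ contribute $O(nT^{1/4})$ to $\int|\dot D|\,dt$. The times after $t'_\mu$ contribute at most $C\mu\sqrt T$, by Eqs. (7) and (8). The Cauchy–Schwarz inequality gives

$$\limsup_{T\to\infty}\ \sup_{u,\,\delta(0)}\frac1{\sqrt T}\int_0^T|\dot D|\,dt\le\sqrt{\frac K{1-o_\theta(1)}}+C\mu .$$

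Letting $\theta,\mu\to0$ proves the upper bound.

### C. Asymptotically optimal pulses

Start from the two $\sigma_x$ eigenstates. Complex conjugation in the $\sigma_z$ and Fock bases, followed by conjugation with $\sigma_z$, is a symmetry of Eq. (2). It exchanges these two states and reverses only the $x$ component of the Bloch vector. Hence $D=|x|$.

Fix $\omega,\mu>0$, on which the constants in this subsection may depend. Write $\chi=\chi(i\omega)$ and $T'=(1+\mu)T$. For large $T$, choose the pulse area

$$\phi(t)=\omega t\pm\arccos\epsilon(t),\qquad \epsilon(t)=\big[2k\operatorname{Re}\chi\,(T'-t)\big]^{-1/2},\tag{9}$$

with the sign alternating at intervals of length $h$. This is a nearly constant drive combined with alternating kicks of area slightly below $\pi$.

The corresponding control is $u_h=e^{i\omega t}(\epsilon\pm i\sqrt{1-\epsilon^2})$. It can be approximated in $L^1$ using continuous piecewise-linear phases with $\phi(0)=0$, that is, using piecewise-constant pulses. By (P3) and Eq. (5), $\int|\dot x|\,dt$ converges under this approximation.

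As $h\to0$, $u_h$ tends weakly to $u=\epsilon e^{i\omega t}$. Let $x,\eta,\zeta$ denote the solution for this limit. Averaging over the two signs and using $|\alpha+\beta|+|\alpha-\beta|\ge2|\beta|$, we obtain from (P3)

$$\liminf_{h\to0}\int_0^T|\dot x_h|\,dt\ge g\int_0^T\sqrt{1-\epsilon^2}\,\big|\operatorname{Im}(e^{-i\omega t}\zeta)\big|\,dt .\tag{10}$$

To evaluate the right side, put $w=\eta-(i\omega-\mathcal L_0)^{-1}B(xu)$. We have $\epsilon=O(T^{-1/2})$, $\dot x=O(T^{-1/2})$ and $\dot\epsilon=O(T^{-3/2})$. Hence

$$\dot w=[\mathcal L_0+\mathcal V_0(u)]w+O(1/T).$$

Property (P4) then gives

$$\zeta=-g\chi\,xu+O(T^{-1}+e^{-ct}),\qquad \dot x=-\frac{x}{2(T'-t)}+O(T^{-3/2}+T^{-1/2}e^{-ct}).$$

It follows that $x=\sqrt{1-t/T'}+O(T^{-1/2})$. The right side of Eq. (10) is therefore

$$\sqrt{\frac{kT}{2(1+\mu)}}\;\frac{|\operatorname{Im}\chi|}{\sqrt{\operatorname{Re}\chi}}+O(1).$$

By Lemma 1, $(\operatorname{Im}\chi)^2/\operatorname{Re}\chi\to m^2$ as $\omega\to\infty$. Divide by $\sqrt T$, let $T\to\infty$, and then let $\omega\to\infty$ and $\mu\to0$. The limit is $\sqrt K$, which completes the proof of Theorem 2. ∎

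### D. Bounded driving amplitude

**Theorem 3.** *For all $\Gamma,\lambda>0$ there are $c,C>0$ such that $\mathcal N^\star(\infty;\Omega_{\max})\le C(1+\Omega_{\max})$ for every $\Omega_{\max}$, and $\mathcal N^\star(\infty;\Omega_{\max})\ge c\,\Omega_{\max}$ for large $\Omega_{\max}$.*

*Proof.* Multiply Eq. (6) by $x\bar u$ and integrate by parts, using $|u|=1$ and $|\dot u|\le\Omega_{\max}$. With Eq. (8), this gives

$$\int_{t_1}^{t_2}x^2dt\le C\|\delta(t_1)\|^2+C(1+\Omega_{\max})\int_{t_1}^{t_2}|x|\,\|\eta\|\,dt .$$

A second use of Eq. (8) yields $\int_{t_1}^\infty\|\delta\|^2dt\le C(1+\Omega_{\max})^2\|\delta(t_1)\|^2$. Thus $\|\delta\|$ halves within a time $C(1+\Omega_{\max})^2$. During that time, Eqs. (7) and (8) give $\int|\dot D|\,dt\le C(1+\Omega_{\max})\|\delta(t_1)\|$. Summing over successive halvings proves the upper bound.

For the lower bound, take the $\sigma_x$ eigenstates and a rotary echo [18]. With $\tau=1/\Omega_{\max}$, reverse the sign of $\Omega=\pm\Omega_{\max}$ after each time $2\pi\tau$. Then $u=e^{\pm it/\tau}$. Its integral $b=\int_0^tu\,dt'$ satisfies $|b|\le2\tau$ and $\operatorname{Re}(\bar ub)=\tau\sin(t/\tau)$.

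The vector $w=\eta-B(xb)$ obeys $\dot w=[\mathcal L_0+\mathcal V_0(u)]w+O(\tau)$. By (P4), $\|w\|$, $\dot x$ and $\dot s_{01}(w)$ are all $O(\nu)$, where $\nu=\tau+e^{-ct}$. Moreover,

$$\dot x=-km\tau x\sin(t/\tau)+g\operatorname{Re}[\bar u\,s_{01}(w)] .$$

Over one period $4\pi\tau$, freezing $x$ and $s_{01}(w)$ changes the right side by $O(\tau\nu)$. The period averages of $\sin(t/\tau)$, $u$ and $u\sin(t/\tau)$ vanish. So the average of $\dot x$ is $O(\tau\nu)$. Testing against $\sin(t/\tau)$ shows that the average of $|\dot x|$ is at least $km\tau|x|/2-O(\tau\nu)$.

Consequently $x\ge1/2$ up to a time $c/\tau^2$, and over that time $\int|\dot x|\,dt\ge c'/\tau-O(1)$. ∎

### E. Comparison and scope

At $\Gamma=1$ and $\lambda=1/2$, the results compare as follows.

| Dynamics | Control | Total non-Markovianity |
|---|---|---|
| Eq. (1) | SAC [10], $\Omega_{\max}=5$ | $\simeq0.5$ (numerical) |
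| Eq. (1), $\Delta=0$ | Two rectangular pulses, $\Omega_{\max}=5$ | $>0.76$ |
| Eq. (1) | Supremum, any $\Omega_{\max}>0$ | $\infty$ (unphysical) |
| Exact | Supremum at horizon $T$ | $\sim\frac12\sqrt T$ |
| Exact | Supremum at large $\Omega_{\max}$, $T=\infty$ | $\Theta(\Omega_{\max})$ |

The square root has a simple interpretation. The pulse (9) sustains a qubit–reservoir correlation of order $\epsilon$. Reversible exchange is linear in this correlation, while irreversible loss is quadratic. Surviving until $T$ requires $\epsilon\sim T^{-1/2}$, so the accumulated exchange is of order $\sqrt T$. The factor $1+\Gamma/2\lambda$ equals $\langle P^2\rangle$ in the displaced pseudomode.

Theorem 2 also holds for $\Gamma<\lambda/2$, where the undriven qubit has no backflow. Its upper bound applies to every pulse, including any found by a learning algorithm.

The theorem is asymptotic, and does not determine the exact optimum at $T\simeq10$ and $\Omega_{\max}=5$. Attaining its constant uses arbitrarily strong kicks and the $\sigma_x$ eigenstates, rather than the pair fixed in Ref. [10]. The growth comes from many small revivals, to which the BLP measure is known to be sensitive [6,19].

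## VII. Conclusion

The time-local benchmark for maximizing information backflow can be exceeded by two rectangular pulses and has no finite optimum. For the exact resonant dynamics, the optimum grows as $\frac14(1+\Gamma/2\lambda)\sqrt{\Gamma T}$, and a large amplitude bound limits it to order $\Omega_{\max}$. These laws provide reference values for numerical control methods. Open questions include the sharp constant in Theorem 3 and the extensions to detuned drives and finite temperature.

## Appendix A: Basic Properties of the Hierarchy

*(P1).* Let $M_{jl}=\operatorname{Tr}_a(a^j\delta a^{\dagger l})$. The variables $(X,P)/\sqrt2$ are a unitary combination of $(a,a^\dagger)$. Hence

$$\|\delta\|^2=2\sum_{j,l}4^{j+l}\|M_{jl}\|_2^2/(j!\,l!),$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We have $\delta=\sum M_{jl}\otimes E_{jl}$, where $E_{jl}$ is the coefficient of $\alpha^j\bar\alpha^l$ in $|\alpha\rangle\langle\alpha|$:

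$$E_{jl}=\sum_n\frac{(-1)^n\,|j-n\rangle\langle l-n|}{n!\sqrt{(j-n)!\,(l-n)!}} .$$

These operators satisfy

$$\sqrt{j!\,l!}\,\|e^{a^\dagger a/4}E_{jl}\|_1\le e^{j/4}\sum_n\sqrt{\tbinom jn\tbinom ln}\le e^{j/4}2^{(j+l)/2}.$$

The Cauchy–Schwarz inequality gives the stated bound, since $e^{1/2}<2$. The trace norm is nonincreasing because the joint evolution is completely positive and trace preserving.

*(P2) and (P3).* Every generator used here has the form $-\mathsf N+\mathcal W$, where $\mathsf N$ multiplies by $j+l$ and $\|\mathcal Wf\|\le C\|f\|_+$. Galerkin truncation gives unique solutions, with the energy estimates

$$\tfrac d{dt}\|f\|^2\le-\tfrac32\|f\|_+^2+C\|f\|^2,\qquad \tfrac d{dt}\|f\|_+^2\le C\|f\|_+^2 .$$

The unit ball of $\|\cdot\|_+$ is compact for $\|\cdot\|$. With (P1), this gives $\|\delta\|\le\kappa\|\delta\|_++C_\kappa\|\delta\|_1$ for every $\kappa>0$. Inserting this in the first estimate proves (P2).

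The two estimates also give $\|f(t)\|_+\le Ct^{-1/2}\|f(0)\|$ for $t\le1$. Each moment equation involves finitely many moments and is affine in $u$. We can therefore pass to the limit moment by moment, and compactness and uniqueness give (P3). The same argument applies to the equation in (P4).

*(P4).* A time-independent generator $\mathcal L$ of the above form has compact resolvent and generates an analytic semigroup. It is therefore exponentially stable if it has no eigenvalue with $\operatorname{Re}p\ge0$ [20]. In that case, for large $C$, the form $q(f)=\|f\|^2+C\int_0^\infty\|e^{t\mathcal L}f\|^2dt$ is equivalent to $\|f\|^2$, and its bilinear form satisfies

$$2q(f,\mathcal Lf)\le-\|f\|_+^2 .\tag{A1}$$

On $\mathcal H_0$, the $(r,x)$ block of $\mathcal L_0$ is triangular with diagonal entries at most $-1$. An eigenvector in the $s$ block obeys

$$\operatorname{Re}p\sum|s_{jl}|^2=-\sum(j+l)|s_{jl}|^2,$$

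because $\mathsf X$ is symmetric. If $\operatorname{Re}p\ge0$, only $s_{00}$ can be nonzero, and the equation for $s_{10}$ forces it to vanish. So $\mathcal L_0$ is stable.

By (P3), the propagator over a fixed time $t$ tends to $e^{t\mathcal L_0}$ in operator norm as $u\to0$ weakly. Choosing $t$ with $\|e^{t\mathcal L_0}\|<1/2$ proves (P4).

## Appendix B: Proof of Lemma 1

For the vector $(p-\mathcal L_0)^{-1}Bv$, the components $z_j=i^js_{j1}$ satisfy

$$(p+j+1)z_j+g\sqrt{j+1}\,z_{j+1}-g\sqrt j\,z_{j-1}=\begin{cases}-gmv,&j=0,\\ kv,&j=1,\\0,&j\ge2.\end{cases}$$

For $\operatorname{Re}p\ge0$, the finite truncations have Hermitian part at least 1, so their solutions converge. Elimination produces the continued fractions $R_n=1/(p+n+nkR_{n+1})$, with $\operatorname{Re}R_n\ge0$ and $|R_n|\le1/n$. It gives

$$\chi=\frac{m+kR_2}{p+1+kR_2}\ne0 .$$

Rearranging,

$$\frac1\chi=\frac pm+\frac1{m^2}+\frac k{m^2}\big[1+(k-p)R\big],\qquad R=\frac1{p+2+k/m+2kR_3}.\tag{B1}$$

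Since $pR\to1$ as $p=i\omega\to i\infty$, the asymptotic formula follows.

For $p=i\omega$, define $F(R)=\operatorname{Re}[1+(k-p)R]$. If $R=1/(p+W)$ with $W=\beta+nkR'$ and $\beta$ real, direct calculation gives

$$F(R)=|R|^2\big[|W|^2+k(\beta-n)+nkF(R')\big].$$

Every level of the continued fraction in Eq. (B1) has $\beta\ge n$, and $F(0)=1$. Backward induction gives $F(R)\ge0$ for each truncation, and hence in the limit. ∎

## Appendix C: Proof of Lemma 2

Write $\eta_1=\eta(t_1)$, $J=\int_I|\zeta|^2dt$ and $E[f]=\sup_I\|f\|^2+\int_I\|f\|_+^2dt$.

*Removing the source.* The projection $\Pi f=f+Bs_{01}(f)/(gm)$ annihilates the range of $B$ and maps $\mathcal H_0$ onto its subspace $\{s_{01}=0\}$. On that subspace put $\mathcal L_1=\Pi\mathcal L_0$.

The $(r,x)$ block of $\mathcal L_1$ is that of $\mathcal L_0$. An eigenvector $f$ in the $s$ block satisfies $(p-\mathcal L_0)f=Bv$ for some $v$. If $\operatorname{Re}p\ge0$, then $\chi(p)v=0$, so $v=0$ by Lemma 1 and hence $f=0$. Thus $\mathcal L_1$ is stable and has a form $q$ obeying Eq. (A1).

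Split $\eta'=\Pi\eta$ as $\xi+w$, where $\xi(t_1)=0$ and

$$\dot\xi=\mathcal L_1\xi-\frac{\Pi[\mathcal L_0+\mathcal V_0(u)]B\zeta}{gm},\qquad \dot w=\mathcal L_1w+\Pi\mathcal V_0(u)\eta' .$$

Equation (A1) gives $E[\xi]\le CJ$ and

$$E[w]\le C\|\eta_1\|^2+C\sup_{t\in I}\Big|\int_{t_1}^tq\big(w,\Pi\mathcal V_0(u)\eta'\big)\,dt'\Big| .\tag{C1}$$

*Averaging.* Fix $\kappa>0$. Truncating $w$ to levels $j+l\le M$ changes the integrand by at most $CM^{-1/2}\|w\|_+\|\eta'\|_+$. What remains involves finitely many bounded functionals of $\Pi\mathcal V_0(u)\eta'$. Their tails tend to zero and $\mathcal V$ shifts levels by one, so $\eta'$ can be truncated as well.

Up to an error $\kappa\|w\|_+\|\eta'\|_+$, the integrand is therefore a finite linear combination of terms $f_1f_2\operatorname{Re}u$ and $f_1f_2\operatorname{Im}u$. Each $f_i$ is a real coordinate of $w$ or $\eta'$. Its equation of motion gives

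$$\sup_If_i^2+\int_I(f_i^2+\dot f_i^2)\,dt\le C_\kappa(E[w]+J).$$

By Eq. (6), the function $b=-\zeta/(gmx)$ satisfies $b=O(\theta)$ and $u=\dot b+O(\theta)$ on $I$. Integration by parts bounds the integral of each term by $C_\kappa\theta(E[w]+J)$. Choosing first $\kappa$ and then $\theta$ small in Eq. (C1), we find

$$E[w]\le C\|\eta_1\|^2+o_\theta(1)J,\qquad \int_I\|\eta\|^2dt\le C(\|\eta_1\|^2+J).\tag{C2}$$

*Energy balance.* Let $y=\sqrt2\,x_{02}(\eta)$, which is real. Equation (4) gives exactly

$$\dot\zeta=-\zeta/m-ig\,s_{11}(\eta')-gu(mx+y).$$

Multiplying by $\bar\zeta$ and using Eq. (5),

$$\tfrac12\tfrac d{dt}\big(|\zeta|^2+mx^2\big)+y\dot x=-|\zeta|^2/m-\operatorname{Re}\big[ig\bar\zeta\,s_{11}(\xi+w)\big].\tag{C3}$$

We estimate the terms containing $\xi$, $w$ and $y$ in turn.

1. The vector $\mathcal V_0(u)B\zeta$ has no $s$ component. Hence $\zeta\mapsto ig\,s_{11}(\xi)$ is a causal, stable, time-invariant map. By the definition of $\chi$, its transfer function is $m/\chi(p)-p-1/m$. Lemma 1 makes its real part nonnegative on the imaginary axis. Extending $\zeta$ by zero outside $I$, Plancherel's theorem gives $\int_I\operatorname{Re}[ig\bar\zeta s_{11}(\xi)]\,dt\ge0$.

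2. By Eq. (C2), the $w$ term contributes at most $C\sqrt{JE[w]}\le o_\theta(1)J+C_\theta\|\eta_1\|^2$.

3. Equation (C3) implies $y\dot x=-\frac y{2mx}\frac d{dt}|\zeta|^2+O(\theta\|\eta\|^2)$. Both $y/x$ and its derivative are $O(\theta)$. Integrating by parts and using Eq. (C2), we get $|\int_Iy\dot x\,dt|\le C\theta\big(|\zeta(t_2)|^2+\|\eta_1\|^2+J\big)$.

Now integrate Eq. (C3). For small $\theta$, the boundary term $\frac12|\zeta(t_2)|^2$ absorbs the error $C\theta|\zeta(t_2)|^2$. We obtain

$$[1-o_\theta(1)]\,kJ\le K[x(t_1)^2-x(t_2)^2]+C_\theta\|\eta_1\|^2 .$$

Equation (C2) now gives the first claim. Equation (7) gives $\dot D^2\le k|\zeta|^2+C\theta\|\eta\|^2$ on $I$, which yields the second. ∎

## Appendix D: Proof of Lemma 3

Suppose that the claim fails with $L=n$ and $c_\kappa=1/n$ for every $n$. Shift the offending times to zero. By (P1)–(P3), a subsequence converges to a bounded solution on all of $\mathbb R$, with some control $|u|\le1$. This solution has constant trace norm and $\|\eta(0)\|\ge\kappa$.

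Its positive and negative parts $\delta_\pm$ are both nonzero, since $\delta$ is traceless. Constancy of the trace norm means that they keep orthogonal supports when evolved. Thus each of $\delta_\pm(t)$ solves the master equation separately.

Let $\psi_\pm$ be eigenvectors of $\delta_\pm(t)$ with nonzero eigenvalues. By (P1), they lie in the domain of $e^{a^\dagger a/4}$. In the quantum-jump expansion up to a time $t'>t$, every trajectory from $\psi_+$ must be orthogonal to every trajectory from $\psi_-$. Letting $t'\downarrow t$ gives

$$\langle a^j\psi_-|a^l\psi_+\rangle=0\qquad\text{for all }j,l\ge0 .$$

Summing the convergent power series shows that $\langle\psi_-|O|\psi_+\rangle=0$ for every displacement operator $O$. By irreducibility, this holds for every bounded operator on the mode. The qubit marginals of $\delta_+$ and $\delta_-$ are therefore orthogonal, so

$$\delta_\pm=|n_\pm\rangle\langle n_\pm|\otimes\pi_\pm ,$$

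with $\pi_\pm\ge0$. The orthonormal basis $n_\pm(t)$ can be chosen Lipschitz, because it diagonalizes $\operatorname{Tr}_a\delta$ with a constant nonzero gap.

Differentiating $\langle n_\mp|\delta_\pm|n_\pm\rangle=0$ gives, for almost every $t$,

$$Q\pi_+=0,\qquad Q^\dagger\pi_-=0,\qquad Q=\langle n_-|H_u|n_+\rangle+i\langle\dot n_-|n_+\rangle .$$

Since $Q$ is affine in $X$ and $P$, the commutator $[Q,Q^\dagger]$ is a scalar. The first relation makes it nonnegative and the second makes it nonpositive. It therefore vanishes, and both $Q$ and $Q^\dagger$ annihilate the range of $\pi_+$.

A nonzero quadrature has no eigenvector. Hence the coefficients of $X$ and $P$ in $Q$ vanish:

$$\langle n_-|\sigma_x|n_+\rangle=\langle n_-|\sigma_u|n_+\rangle=0 .$$

The first equality makes $n_\pm$ the $\sigma_x$ eigenstates, and the second then gives $u=0$ almost everywhere. So $\eta$ is a bounded solution of $\dot\eta=\mathcal L_0\eta$ on all of $\mathbb R$. By (P4) it is zero, contradicting $\|\eta(0)\|\ge\kappa$. ∎
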